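\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}
\def\1{{\bf 1}}\def\sH{{\mathcal H}}\def\eps{\varepsilon}\def\wt{\widetilde}

\title{\Large\bf A characterization of the boundary Harnack principle for subordinate killed Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\subset\R^d$ be an inner uniform domain, $\phi$ a non-constant Bernstein function, and $Y^D$ the process generated by $-\phi(-\Delta|_D)$. We first prove, with no condition on $\phi$, a boundary Harnack principle for $Y^D$ in which the decay rate is that of classical harmonic functions. At radius $r$ its constant is $\exp\big(C\sqrt{\phi(\lambda)/(\lambda\phi'(\lambda))}\big)$, where $\lambda=r^{-2}$, and this order cannot be improved. We then give an explicit condition on the subordinator which is necessary and sufficient for the principle to be scale invariant. For complete Bernstein functions and bounded $C^{1,1}$ domains it says that the potential density is doubling near zero. The case $D=\R^d$ characterizes the subordinate Brownian motions satisfying the elliptic Harnack inequality, and answers a question of Malmquist and Murugan.
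\end{abstract}

\section{Introduction}

Let $W^D$ be the Brownian motion with generator $\Delta$, killed when it leaves a domain $D\subset\R^d$, $d\ge1$. Let $S$ be an independent subordinator, possibly killed, whose Laplace exponent
$$
\phi(\lambda)=\phi(0+)+b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt)
$$
is not constant, and let $U$ be its potential measure. This paper concerns the boundary Harnack principle (BHP) for the subordinate killed Brownian motion $Y^D_t=W^D_{S_t}$.

Kim, Song and Vondra\v{c}ek \cite[Theorem 1.2]{KSV} proved the scale invariant BHP for $Y^D$, with decay rate $\delta_D(x)={\rm dist}(x,\partial D)$. They treated three kinds of $C^{1,1}$ domains: bounded domains, domains with compact complement, and domains above the graph of a bounded $C^{1,1}$ function. Their standing assumptions are the following.
\begin{itemize}
\item[\bf(A1)] $U$ has a decreasing density.
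\item[\bf(A2)] $\mu$ is infinite and has a decreasing density with $\mu(t)\le c\mu(t+1)$ for $t>1$.
\item[\bf(A3)] For some $\sigma_0,\delta>0$, $\phi'(\lambda t)\le\sigma_0t^{-\delta}\phi'(\lambda)$ whenever $\lambda,t\ge1$.
\end{itemize}
Four more assumptions, called (A4)--(A7) there, are used when $d=2$, when $D$ is unbounded, or when $\delta\le1/2$. Unbounded planar domains are excluded. Other underlying processes were later studied under scaling conditions in \cite{KSV2,CKSV}. For rough boundaries, Hara \cite{Ha} recently gave an axiomatic BHP in uniform domains, with the spectral fractional Laplacian among its applications.

Even without a boundary the exact role of $\phi$ has been unclear. Sufficient conditions for the scale invariant Harnack inequality in $\R^d$ were found by Kim and Mimica \cite{KM} and by Grzywny \cite{Gr}. Malmquist and Murugan \cite{MM} constructed subordinate Brownian motions for which it fails, and asked for a necessary and sufficient condition. The closest result that we know is the sufficient condition of Malmquist \cite[Theorem 1.4]{Ma}, for isotropic unimodal processes whose L\'evy density is doubling at all scales.

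Our goal is to determine all the subordinators for which the scale invariant BHP holds, in a class of domains that contains both those of \cite{KSV} and $\R^d$ itself.

Let $\rho(x,y)$ be the infimum of the lengths of curves in $D$ from $x$ to $y$. Let $\wt D$ be the completion of $(D,\rho)$ and $\ell\in(0,\infty]$ its diameter. For $Q\in\wt D$ put $B(Q,r)=\{x\in D:\rho(Q,x)<r\}$. We always assume that $D$ is \emph{inner uniform}: there is $A\ge 1$ such that any $x,y\in D$ are joined in $D$ by a curve of length at most $A\rho(x,y)$, all of whose points $z$ satisfy $\rho(z,x)\wedge\rho(z,y)\le A\delta_D(z)$. Further examples are bounded Lipschitz domains, domains above Lipschitz graphs, the slit disc and the von Koch snowflake.

If $D$ is bounded, let $\lambda_D$ be the first Dirichlet eigenvalue of $-\Delta$ and $h>0$ a corresponding eigenfunction. If $D$ is unbounded, let $\lambda_D=0$ and let $h$ be the harmonic profile of \cite{GS}, a positive harmonic function with zero Dirichlet data in the weak sense. For $D=\R^d$ we take $h=1$. Put $m(dx)=h(x)^2dx$ and
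\begin{equation}\label{e:def}
\theta(t)=\frac{\phi'(1/t)}{t\,\phi(1/t)},\qquad
k_Q(t)=\frac{e^{-\lambda_Dt}}{m(B(Q,\sqrt t))},\qquad
j_Q(t)=\int_{(t,\infty)}k_Q(s)\,\mu(ds).
\end{equation}
The function $\theta$ is continuous and takes values in $(0,1]$. We write $\tau_B$ for the exit time of a subordinate process from $B$. All functions vanish at the cemetery.

\begin{defn}
$\sH(Q,r)$ is the set of Borel functions $f:D\to[0,\infty)$ that are regular harmonic in $B=B(Q,r)$, that is, $f(x)=\E_xf(Y^D_{\tau_B})$ for $x\in B$.
\end{defn}

A function that is harmonic in $B(Q,r)$ and vanishes continuously on the adjacent part of the boundary belongs to $\sH(Q,s)$ for all $s<r$; see Lemma \ref{l:reg}. Here is our main result.

\begin{thm}\label{t:main}
Let $Q\in\wt D$ and $0<R\le\ell$, where $R=\infty$ is allowed if $D$ is unbounded. The following are equivalent.

\noindent{\rm(a)} There is $C$ such that for all $r\in(0,R)$ and $f\in\sH(Q,r)$,
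\begin{equation}\label{e:bhp}
\frac{f(x)}{h(x)}\le C\,\frac{f(y)}{h(y)},\qquad x,y\in B(Q,r/2).
\end{equation}
{\rm(b)} There is $K\ge2$ such that every $t\in(0,R^2)$ with $\theta(t)\le1/K$ satisfies
\begin{itemize}
\item[\bf(H1)] $j_Q(t)\ge\theta(t)^Kk_Q(t)\phi(1/t)$;
\item[\bf(H2)] $j_Q(nt)\ge K^{-n}j_Q(t)$ for all integers $2\le n\le\ell/(K\sqrt t)$.
\end{itemize}
Each of $C,K$ can be chosen to depend only on the other and on $D,\phi,R$. In \eqref{e:bhp} the ratio $1/2$ may be replaced by any number in $[1/3,2/3]$.
\end{thm}

For $D=\R^d$ the function $k_Q(s)$ is a multiple of $s^{-d/2}$, and (a) is the elliptic Harnack inequality, at small scales or at all scales according to $R$. Thus Theorem \ref{t:main} answers the question in \cite{MM}. The alternative between $\theta(t)>1/K$ and {\bf(H1)} is the counterpart of the alternative in \cite[Theorem 1.4]{Ma}. Condition {\bf(H2)} takes the place of the doubling assumption made there.

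The next two corollaries contain the BHP of \cite{KSV} (see Remark \ref{r:eucl}). They show that none of (A4)--(A7) is needed, and that in bounded domains {\bf(A3)} alone is enough.

\begin{corollary}\label{c:suff}
Let $R<\infty$. Statement {\rm(a)} holds, with $C$ independent of $Q\in\wt D$, in each of the following cases:
\begin{itemize}
\item[\rm(1)] $\liminf_{t\to0}\theta(t)>0$, as happens when $b>0$;
\item[\rm(2)] {\bf(A3)} holds and $D$ is bounded;
\item[\rm(3)] {\bf(A3)} holds and $\mu((t,t+1])\ge e^{-ct}$ for some $c$ and all $t\ge1$. This is so under {\bf(A1)}--{\bf(A3)}.
\end{itemize}
\end{corollary}

\begin{corollary}\label{c:smooth}
Let $D\subset\R^d$, $d\ge2$, be a $C^{1,1}$ domain of one of the three kinds above, $Q\in\partial D$ and $R<\infty$. Then Theorem \ref{t:main} holds with $\delta_D$ in place of $h$ in \eqref{e:bhp} and with $s^{-d/2-1}$ in place of $k_Q(s)$.

If $\phi$ is a complete Bernstein function and $u$ is the density of $U$ on $(0,\infty)$, then {\rm(a)} holds if and only if $\sup_{0<t\le1}u(t)/u(2t)<\infty$.
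\end{corollary}

When (b) fails, only scale invariance is lost. The decay rate is the same for all subordinators.

\begin{thm}\label{t:all}
There are $C,\alpha>0$, depending on $D$ but not on $\phi$, such that for all $Q\in\wt D$, $r\in(0,\ell)$ and $f\in\sH(Q,r)$, the function $g=f/h$ satisfies
\begin{align}
g(x)&\le\exp\big(C\theta(r^2)^{-1/2}\big)\,g(y),&&x,y\in B(Q,3r/4),\label{e:all}\\
|g(x)-g(y)|&\le C\big(\rho(x,y)/r\big)^\alpha\sup_{B(Q,3r/4)}g,&&x,y\in B(Q,r/2).\label{e:hol}
\end{align}
\end{thm}

The power of $\theta$ in \eqref{e:all} is optimal; see Example \ref{x:sharp}.

The proofs use neither the box method nor Green function estimates. Using the overshoot of $S$, we extend $f$ to a non-negative solution of the \emph{ordinary} heat equation in $\R\times B(Q,r)$ whose value at time zero is $f$. After a Doob transform, the parabolic theory of Gyrya and Saloff-Coste \cite{GS} and Lierl and Saloff-Coste \cite{LS} applies to this solution up to the boundary. The BHP then becomes the question of whether the solution can be bounded by its own past. The passage of $S$ over a Brownian exit time was used in \cite{SV} to compare the two orders of killing and subordination. Deducing non-local Harnack inequalities from a local extension is the approach of Caffarelli and Silvestre \cite{CS}, whose elliptic extension was carried over to complete Bernstein functions in \cite{KwM}.

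Organization of the paper: Section \ref{s:pre} collects facts on the Doob transform and on subordinators. The extension and Theorem \ref{t:all} are in Section \ref{s:ext}. Section \ref{s:est} contains the estimates needed for Theorem \ref{t:main}, whose two implications are proved in Sections \ref{s:suf} and \ref{s:nec}. The corollaries and three examples are in Section \ref{s:app}.

Notation: The letter $c$ stands for a constant which is at least $1$ and may change at each occurrence. Numbered constants are positive and fixed within a proof. We write $F\lesssim G$ for $F\le cG$, and $F\asymp G$ if also $G\lesssim F$. Up to Lemma \ref{l:gam}, constants depend only on $D$. Later they may also depend on $\phi$, $R$ and the constants in the hypothesis at hand, but never otherwise on $Q$. We write $k,j$ for $k_Q,j_Q$. After its killing time $S$ equals $\infty$, and functions of time vanish at $\infty$.

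\section{Preliminaries}\label{s:pre}

Let $p^D$ be the transition density of $W^D$ and put $q(t,x,y)=p^D(t,x,y)/(h(x)h(y))$. We set $q=0$ for $t\le0$. The following result is in \cite[Chapter 5]{GS} for unbounded domains, and in \cite[Theorem 1.2 and Sections 6--7]{LS} for bounded ones.

\begin{prop}\label{p:hk}
The measure $m$ is doubling on $(\wt D,\rho)$. The kernel $e^{\lambda_Dt}q(t,x,y)$ is the transition density, with respect to $m$, of a conservative symmetric diffusion, and
\begin{equation}\label{e:hk}
k_x(t)e^{-c\rho(x,y)^2/t}\lesssim q(t,x,y)\lesssim k_x(t)e^{-\rho(x,y)^2/(ct)},\qquad t>0,\ x,y\in D.
\end{equation}
\end{prop}

In particular closed balls in $\wt D$ are compact. A bounded $D$ contains a Euclidean ball of radius $\ell/c$, so $\lambda_D\asymp\ell^{-2}$. The function $k$ is decreasing. Doubling, together with the reverse doubling up to scale $\ell$ that it implies, gives $\nu,\nu'>0$ such that
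\begin{gather}
\frac{k(s)}{k(t)}\gtrsim\Big(1+\frac st\Big)^{-\nu}e^{-\lambda_Ds}\quad(s,t>0),\qquad
\frac{k(s)}{k(t)}\lesssim\Big(\frac st\Big)^{-\nu'}\quad(s\ge t),\label{e:k1}\\
k(s)\lesssim k(s+t)\quad(t\le s\wedge\ell^2),\qquad
k_z(s)\lesssim\Big(1+\frac{\rho(z,z')^2}{s}\Big)^{\nu}k_{z'}(s)\quad(z,z'\in\wt D).\label{e:k2}
\end{gather}
For $s>\ell^2$ the upper bound in \eqref{e:k1} uses the factor $e^{-\lambda_Ds}$.

Let $Z$ be the $h$-transform of $W^D$. It has transition density $q$ with respect to $m$, and it is the above diffusion killed at rate $\lambda_D$. Let $P_t$ be its semigroup and $\sigma_B$ its exit time from $B$. The process $Y_t=Z_{S_t}$ is the $h$-transform of $Y^D$. Hence, for $B=B(Q,r)$ and Borel $g:D\to[0,\infty)$,
\begin{equation}\label{e:doob}
hg\in\sH(Q,r)\quad\Longleftrightarrow\quad g(x)=\E_xg(Y_{\tau_B})\ \text{ for all }x\in D.
\end{equation}
Here $\tau_B=0$ if the process starts outside $B$.

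We call a Borel function $v:\R\times D\to[0,\infty]$ \emph{caloric in $B$} if $v(t,x)=\E_xv(t-\sigma,Z_\sigma)$ for all $t\in\R$, $x\in B$ and all bounded stopping times $\sigma\le\sigma_B$. For instance, if $\psi\ge0$ vanishes on $B$, then $P_t\psi(x)$, extended by zero to $t<0$, is caloric in $B$ by the strong Markov property.

In a geodesic doubling space, Gaussian bounds imply the parabolic Harnack inequality, the oscillation inequality, and the local lower bound for killed heat kernels; see \cite{FS} and \cite[Sections 3--4]{BGK}. We apply these to $e^{\lambda_Dt}v$. Unbounded $v$ are covered by truncating the data on the parabolic boundary of a cylinder and using monotone convergence. After the usual chaining, the results read as follows.

\begin{prop}\label{p:phi}
Let $0<r<\ell$.

\noindent{\rm(i)} If $v$ is caloric in $B(Q,r)$, $x,y\in B(Q,3r/4)$ and $s<t$, then
\begin{equation}\label{e:phi}
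v(s,x)\le v(t,y)\exp\Big(c\Big(1+\frac{t-s}{r^2}+\frac{r^2}{t-s}\1_{\{x\ne y\}}\Big)\Big).
\end{equation}
{\rm(ii)} If $v$ is caloric in $B(x,r)$ and $v\le M$ on $[t-r^2,t]\times B(x,r)$, then for $(s,y)$ in this cylinder,
\begin{equation}\label{e:osc}
|v(t,x)-v(s,y)|\le cM\Big(\frac{\sqrt{t-s}+\rho(x,y)}r\Big)^\alpha,
\end{equation}
where $\alpha=\alpha(D)>0$.

\noindent{\rm(iii)} For $\eta\in(0,1)$, the transition density of $Z$ killed on leaving $B(Q,3r)$ is at least $k(r^2)/c(\eta)$ on $[\eta r^2,r^2]\times B(Q,2r)\times B(Q,2r)$.
\end{prop}

For $x=y$ the constant in \eqref{e:phi} stays bounded as $t-s\to0$, because the Harnack inequality can then be applied in a ball of radius comparable to $\sqrt{t-s}$. This will be used repeatedly.

\begin{lemma}\label{l:back}
For every $A\ge1$ there is $\eta=\eta(A,D)\in(0,1)$ with the following property. Let $v$ be caloric in $B(Q,r)$, $r<\ell$, and let $x\in B(Q,r/6)$. If $v(0,\cdot)\le Av(0,x)<\infty$ on $B(Q,r/3)$, then $v(-s,x)\ge v(0,x)/2$ for $0\le s\le\eta r^2$.
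\end{lemma}
\begin{proof}
By \eqref{e:phi}, $v\le cAv(0,x)$ on $[-r^2,0]\times B(Q,r/3)$. Apply \eqref{e:osc} in $B(x,r/6)$.
\end{proof}

As in \cite{KSV}, $f$ is \emph{harmonic} in an open set if it is regular harmonic in each relatively compact open subset. The next lemma adapts \cite[Lemma 5.1]{KSV}.

\begin{lemma}\label{l:reg}
Let $f:D\to[0,\infty)$ be harmonic for $Y^D$ in $B(Q,r)$ and tend to zero at every $\xi\in\wt D\setminus D$ with $\rho(Q,\xi)<r$. Then $f\in\sH(Q,s)$ for all $s<r$.
\end{lemma}
\begin{proof}
Let $B=B(Q,s)$ and $B_n=\{x\in B:\delta_D(x)>1/n\}$. For $x\in B_n$,
$$
0\le f(x)-\E_x[f(Y^D_{\tau_B});\tau_{B_n}=\tau_B]\le\sup_{B\setminus B_n}f.
$$
The right side tends to zero by compactness. If $Y^D_{\tau_B}\in D$, the Brownian path up to time $S_{\tau_B}$ is a compact subset of $D$, so $\tau_{B_n}=\tau_B$ for large $n$. Monotone convergence finishes the proof.
\end{proof}

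We turn to the subordinator. For $t\in\R$ let
$$
L_t=\inf\{a\ge0:S_a\ge t\},\qquad T_t=S_{L_t}.
$$
Thus $T_t=0$ for $t\le0$. For $t>0$ put $U(t)=U([0,t))=\E L_t$. We have (see \cite[Chapter III]{Be})
\begin{equation}\label{e:U}
U(t)\asymp\frac1{\phi(1/t)},\qquad U(t)\lesssim\frac tsU(s),\qquad U([s,t))\le\P(T_s<t)U(t),\qquad 0<s\le t.
\end{equation}
The last bound is the strong Markov property at $L_s$. If $F\ge0$ and $F(t)=0$, the compensation formula gives
\begin{equation}\label{e:comp}
\E F(T_t)=\int_{[0,t)}U(da)\int_{(t-a,\infty)}F(a+s)\,\mu(ds).
\end{equation}

\begin{lemma}\label{l:T}
Let $t>0$, $\theta=\theta(t)$ and $F(s)=\E e^{-T_{st}/t}$. Then
$$
F(\sqrt\theta)\ge e^{-3/\sqrt\theta},\qquad e^{-6/\theta}\le F(1)\le\theta,\qquad F(\theta/2)\ge\theta^2/16.
$$
In particular $\P(T_t\le At)\le e^A\theta(t)$ for all $A>0$.
\end{lemma}
\begin{proof}
Splitting $(0,\infty)$ into the range of $S$ and its gaps, we get
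$$
\E\int_0^\infty e^{-\lambda T_s}ds=\E\Big[b\int_0^\infty e^{-\lambda S_a}da+\sum_{a:\,S_a<\infty}(S_a-S_{a-})e^{-\lambda S_a}\Big]=\frac{\phi'(\lambda)}{\phi(\lambda)}.
$$
Hence $\int_0^\infty F=\theta$. The function $F$ is decreasing and $F(s)\le e^{-s}$. So $F(1)\le\theta$, and
$$
\theta\le\theta/2+\int_0^\infty\big(F(\theta/2)e^{-s}\big)^{1/2}ds=\theta/2+2F(\theta/2)^{1/2},
$$
which is the bound on $F(\theta/2)$.

Restarting $S$ at a passage time shows that $F(s+s')\ge F(s)F(s')$. In particular $F>0$. Write $F(\sqrt\theta)=e^{-a}$. For $s\le\sqrt\theta$ and $n=\lceil\sqrt\theta/s\rceil\le2\sqrt\theta/s$ we have $F(s)^n\le e^{-a}$. Therefore
$$
\theta\le\int_0^\infty e^{-as/(2\sqrt\theta)}ds+\int_0^\infty(e^{-a}\wedge e^{-s})\,ds=\frac{2\sqrt\theta}a+(1+a)e^{-a}\le\frac{2\sqrt\theta}a+\frac2{a^2}.
$$
This forces $a\sqrt\theta\le3$. Finally $F(1)\ge F(\sqrt\theta)^{\lceil1/\sqrt\theta\rceil}\ge e^{-6/\theta}$.
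\end{proof}

\section{Harnack inequality for an arbitrary subordinator}\label{s:ext}

For Borel $g:D\to[0,\infty)$ we define the \emph{extension} $v$ of $g$ by
\begin{equation}\label{e:ext}
v(-t,x)=\E_xg(Z_{T_t-t}),\qquad t\in\R,\ x\in D.
\end{equation}
Thus $v(0,\cdot)=g$, and
\begin{equation}\label{e:ext2}
v(t,x)=P_tg(x),\qquad v(-t,x)=\E\,v(T_t-t,x),\qquad t\ge0.
\end{equation}

\begin{prop}\label{p:ext}
If $hg\in\sH(Q,r)$, then the extension of $g$ is caloric in $B=B(Q,r)$.
\end{prop}
\begin{proof}
Fix $t\in\R$ and $x\in B$. Put $\xi_a=Z_{S_a-t}$ for $a\ge L_t$, and let $a^*=\inf\{a\ge L_t:\xi_a\notin B\}$. Let $\sigma\le\sigma_B$ be a bounded stopping time of $Z$ and put $L=L_{t+\sigma}$. If $L_t\le a<L$, then $0\le S_a-t<\sigma$, and so $\xi_a\in B$. Hence $L\le a^*$.

We work on $\{S_L<\infty\}$; off this event $g(\xi_L)=g(\xi_{a^*})=0$. Given $Z$, the time $L$ is a stopping time of $S$. So $S_{L+\cdot}-S_L$ is a copy of $S$ independent of $\xi_L$. Given $S$, the time $S_L-t$ is a function of $\sigma$ which is at least $\sigma$, and is therefore a stopping time of $Z$. So, given $S$ and $\xi_L$, the process $Z_{S_L-t+\cdot}$ is a copy of $Z$ started at $\xi_L$. Together these facts show that, given $\xi_L$, the process $\xi_{L+\cdot}$ is a copy of $Y$. By \eqref{e:doob},
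$$
\E_xg(\xi_{a^*})=\E_xg(\xi_L)=\E_xg(Z_{T_{t+\sigma}-t})=\E_xv(-t-\sigma,Z_\sigma).
$$
The last step uses the strong Markov property of $Z$ at $\sigma$ and the independence of $S$ and $Z$. The left side does not depend on $\sigma$, and for $\sigma=0$ the right side is $v(-t,x)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:all}]
Let $v$ be the extension of $g$, let $x,y\in B(Q,3r/4)$, and let $s>0$. By \eqref{e:phi} and \eqref{e:ext2},
$$
g(y)\ge e^{-c(1+s/r^2+r^2/s)}v(-s,x),\qquad v(-s,x)\ge g(x)\,\E e^{-c(1+(T_s-s)/r^2)}.
$$
Jensen's inequality now gives
$$
g(y)\ge g(x)\,e^{-2c-cr^2/s}\big(\E e^{-T_s/r^2}\big)^c.
$$
Taking $s=r^2\theta(r^2)^{1/2}$ and using Lemma \ref{l:T}, we obtain \eqref{e:all}.

By \eqref{e:phi}, $v\lesssim\sup_{B(Q,3r/4)}g$ on $[-r^2,0]\times B(Q,3r/4)$. If $\rho(x,y)<r/4$, then \eqref{e:hol} follows from \eqref{e:osc} in $B(x,r/4)$. Otherwise it is trivial.
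\end{proof}

\section{Heat kernel and first passage estimates}\label{s:est}

We need to know the effect of a small time shift on $q$ far from the diagonal. This cannot be read off from \eqref{e:hk}, since the two exponents there differ. We get it by spreading the shift along a bridge.

\begin{lemma}\label{l:shift}
Let $x,y\in D$, $\rho=\rho(x,y)$ and $s,\tau>0$. Then
\begin{align}
q(s+\tau,x,y)&\lesssim e^{c\tau\rho^2/s^2}q(s,x,y)&&\text{if }\tau\le s\wedge\ell^2,\label{e:sh1}\\
q(s,x,y)&\lesssim e^{-\tau\rho^2/(c(s+\tau)^2)}q(s+\tau,x,y)&&\text{if }\tau\le\rho^2.\label{e:sh2}
\end{align}
\end{lemma}
\begin{proof}
In both cases $\lambda_D\tau\lesssim1$, so we may replace $q(t,\cdot,\cdot)$ by $e^{\lambda_Dt}q(t,\cdot,\cdot)$. By \eqref{e:hk} and doubling there are $A>1$ and $c_1,c_2$ such that, for $z,w\in D$ and $0<a/2\le a'\le a$,
\begin{equation}\label{e:step}
q(Aa,z,w)\gtrsim e^{c_1\rho(z,w)^2/a}q(a,z,w),\qquad q(a',z,w)\gtrsim e^{-c_2\rho(z,w)^2/a}q(a,z,w).
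\end{equation}
Given $n\ge1$ and $a>0$, put $z_0=x$ and $z_n=y$. Let $\Pi$ denote expectation for the probability measure
$$
q(na,x,y)^{-1}\prod_{i=1}^nq(a,z_{i-1},z_i)\,m(dz_1)\cdots m(dz_{n-1}).
$$
Let $X_i=\rho(z_{i-1},z_i)^2/a$ and $X=n^{-1}\sum_iX_i$.

For \eqref{e:sh1}, take $n=\lfloor(s+\tau)/(2\tau)\rfloor\ge s/(4\tau)$ and $a=(s+\tau)/n\ge2\tau$. Lengthening every step from $a$ to $Aa$ gives
$$
\Pi[e^{c_1nX}]\le c^n\,\frac{q(Ana,x,y)}{q(na,x,y)}\le c^{n+1}e^{c\rho^2/s}.
$$
Hence $\Pi[X]\lesssim1+\tau\rho^2/s^2$ by Jensen's inequality. Now shorten only the $i$th step, from $a$ to $a-\tau$, and average over $i$. By the Chapman--Kolmogorov equation, \eqref{e:step} and Jensen's inequality,
$$
\frac{q(s,x,y)}{q(s+\tau,x,y)}\gtrsim\frac1n\sum_i\Pi[e^{-c_2X_i}]\ge e^{-c_2\Pi[X]}.
$$
This proves \eqref{e:sh1}.

For \eqref{e:sh2}, take $n=\lceil As/\tau\rceil$ and $a=s/n\le\tau/A$. By the Cauchy--Schwarz inequality, $X\ge\rho^2/(ns)\ge\tau\rho^2/(A(s+\tau)^2)$. Lengthening the $i$th step to $Aa$ and averaging over $i$, we get
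$$
\frac{q(s+(A-1)a,x,y)}{q(s,x,y)}\gtrsim\Pi[e^{c_1X}]\ge e^{c_1\tau\rho^2/(A(s+\tau)^2)}.
$$
Finally $q(s+(A-1)a,x,y)\lesssim q(s+\tau,x,y)$. To see this, apply \eqref{e:phi} in $B(x,\rho/2)$ to $P_t\psi$ and let $\psi$ concentrate at $y$.
\end{proof}

Condition (b) will be handled through the decreasing function
$$
\gamma(t)=\E\,k(T_t)\le k(t).
$$

\begin{lemma}\label{l:gam}
Let $0<t<\ell^2$, $\theta=\theta(t)$, and $n,A\ge1$. Then
\begin{gather}
U(t)j(nt)\lesssim\E[k(T_t);T_t>nt]\le\gamma(t),\label{e:g1}\\
\gamma((n+2)t)\le U(t)j(nt)+e^{n+1}\theta\,\gamma(t),\label{e:g2}\\
\gamma(t)\gtrsim e^{-c/\theta}k(t),\qquad\gamma(\theta t/2)\gtrsim\theta^ck(t),\label{e:g3}\\
\gamma(t)/k(t)\le e^A\theta+cA^{-\nu'}.\label{e:g4}
\end{gather}
\end{lemma}
\begin{proof}
Formula \eqref{e:comp} and \eqref{e:k2} give \eqref{e:g1}. The same formula gives $\E[k(T_t);T_t>(n+1)t]\le U(t)j(nt)$. On $\{T_t\le(n+1)t\}$ we have $T_{(n+2)t}\ge T'_t$, where $T'$ refers to the subordinator restarted at $L_t$. This event is independent of $T'$ and has probability at most $e^{n+1}\theta$, so \eqref{e:g2} follows.

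By \eqref{e:k1}, $k(a)\gtrsim k(t)e^{-ca/t}$ for all $a>0$. Thus $\gamma(s)\gtrsim k(t)(\E e^{-T_s/t})^c$, and Lemma \ref{l:T} gives \eqref{e:g3}. For \eqref{e:g4}, split according to whether $T_t\le At$, and use Lemma \ref{l:T} and \eqref{e:k1}.
\end{proof}

If $R=\infty$, we call every $t>0$ \emph{admissible}. If $R<\infty$, we call $t$ admissible when it is below a threshold $t_0$, independent of $Q$, which may be lowered finitely many times. Only admissible $t=r^2$ matter in Theorem \ref{t:main}. Indeed, $\theta$ is bounded below on $[t_0,R^2]$, so on this interval (a) holds by Theorem \ref{t:all} and (b) is vacuous for large $K$.

\begin{prop}\label{p:eq}
Condition {\rm(b)} holds if and only if there is $K_1\ge1$ such that for all admissible $t$,
\begin{gather}
\gamma(t)\le K_1\gamma(3t),\label{e:D}\\
U(t)j(nt)\ge K_1^{-n}\gamma(t)\quad\text{if }\theta(t)\le1/K_1,\ n\in{\mathbb N},\ 1\le n\le\ell/(K_1\sqrt t).\label{e:E}
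\end{gather}
\end{prop}

Note that \eqref{e:D} yields $N>0$ such that
\begin{equation}\label{e:N}
\gamma(s)\lesssim(t/s)^N\gamma(t),\qquad 0<s\le t,\ t\text{ admissible}.
\end{equation}

\begin{proof}
Put $w(t)=U(t)j(t)$. Assume \eqref{e:D} and \eqref{e:E}, and let $\theta=\theta(t)\le1/K_1$. By \eqref{e:N} and \eqref{e:g3},
$$
w(t)\gtrsim\gamma(t)\gtrsim\theta^N\gamma(\theta t/2)\gtrsim\theta^{N+c}k(t).
$$
By \eqref{e:E} and \eqref{e:g1}, $j(nt)\gtrsim K_1^{-n}j(t)$. In view of \eqref{e:U}, (b) holds for large $K$.

Conversely, assume (b). For admissible $t$ with $\theta(t)\le1/K$,
\begin{equation}\label{e:w}
w(t)\le K^3w(3t),\qquad w(t)\gtrsim\theta(t)^Kk(t).
\end{equation}
Fix $\eps>0$ with $e^2\eps(K^3\vee3^\nu)\le1/2$. Suppose that $\theta(t)\le\eps$, and put $t_i=3^{-i}t$. If $\theta(t_i)\le\eps$ for all $i\le I$, then iterating \eqref{e:g2} with $n=1$ gives
$$
\gamma(t)\le\sum_{i=1}^I(e^2\eps)^{i-1}w(t_i)+(e^2\eps)^Ik(t_I)\le2K^3w(t)+(e^2\eps)^Ik(t_I).
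$$
If every $I$ is allowed, the last term tends to zero by \eqref{e:k1}. Otherwise take the largest allowed $I$. Since $\phi'/\phi$ is decreasing, $\theta(3s)\ge\theta(s)/3$ for all $s$, so $\theta(t_I)>\eps/3$. Then $k(t_I)\lesssim w(t_I)\le K^{3I}w(t)$ by \eqref{e:w}.

In both cases $\gamma(t)\lesssim w(t)$. Together with {\bf(H2)}, this proves \eqref{e:E}. It also gives $\gamma(t)\lesssim w(3t)\lesssim\gamma(3t)$. If instead $\theta(t)>\eps$, then $\theta(3t)>\eps/3$, and \eqref{e:g3} gives $\gamma(3t)\gtrsim k(3t)\gtrsim\gamma(t)$. Thus \eqref{e:D} holds.
\end{proof}

\section{Boundary Harnack principle: sufficiency}\label{s:suf}

In this section we assume (b), and hence \eqref{e:D}--\eqref{e:N}. By Theorem \ref{t:all} it is enough to consider admissible $t=r^2$ with $\theta(t)\le1/K_1$.

\begin{lemma}\label{l:ker}
For $0<s\le t$, $z\in B(Q,r)$ and $w\in D$,
$$
\E\,q(T_s,z,w)\lesssim(t/s)^{N+\nu}\,\E\,q(T_t-t,z,w).
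$$
\end{lemma}
\begin{proof}
Let $\rho=\rho(z,w)$ and $n=2\vee\lfloor\rho/(K_1r)\rfloor$. Then $(n-2)r\le\rho\le2K_1nr$, and $n$ is in the range of \eqref{e:E}. On $\{T_t>nt\}$ we have $T_t-t\ge nt/2$. So \eqref{e:hk}, \eqref{e:k2}, \eqref{e:g1} and \eqref{e:E} give
\begin{equation}\label{e:low}
\E\,q(T_t-t,z,w)\gtrsim e^{-cn}\E[k(T_t);T_t>nt]\gtrsim e^{-c_1n}\gamma(t).
\end{equation}
Let $s_0=(2+\eta n)t$, where $\eta>0$. By \eqref{e:hk} and \eqref{e:k2},
$$
\E[q(T_s,z,w);T_s\le s_0]\lesssim(t/s)^\nu\gamma(s)\exp\Big(-\frac{c_2(n-2)^2}{2+\eta n}\Big).
$$
Fix $\eta<c_2/c_1$. Then the exponential is at most $ce^{-c_1n}$ for all $n\ge2$. By \eqref{e:N} and \eqref{e:low}, this part has the required bound.

On $\{T_s>s_0\}$ we have $T_s=T_t$ and $T_t-t\ge(1+\eta n)t$. Hence $t\rho^2/(T_t-t)^2\le4K_1^2/\eta^2$, and \eqref{e:sh1} gives $q(T_s,z,w)\lesssim q(T_t-t,z,w)$ on this event.
\end{proof}

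\begin{proof}[\bf Proof of Theorem \ref{t:main}, (b)$\Rightarrow$(a)]
Let $f\in\sH(Q,r)$, let $v$ be the extension of $g=f/h$, and let $x,y\in B(Q,2r/3)$. Put $N'=N+\nu$. For $0<s\le t$ and $z\in B(Q,3r/4)$, we use \eqref{e:ext2}, \eqref{e:phi}, Lemma \ref{l:ker} and again \eqref{e:phi} to get
\begin{equation}\label{e:poly}
v(-s,z)\lesssim\E\,v(T_s,z)=\int_Dg(w)\,\E q(T_s,z,w)\,m(dw)\lesssim\Big(\frac ts\Big)^{N'}v(-t,z)\lesssim\Big(\frac ts\Big)^{N'}g(y).
\end{equation}

It remains to remove the singularity at $s=0$. Let $a_i=(1-2^{-i})r/12$ and $d_i=a_{i+1}-a_i$. Let $M_i$ be the supremum of $v$ over the cylinder $[-a_i^2,0]\times\{z\in D:\rho(x,z)\le a_i\}$. The sequence $(M_i)$ is bounded, by \eqref{e:phi} and \eqref{e:all}. If $(s,z)$ is in the $i$th cylinder, then $[s-d_i^2,s]\times B(z,d_i)$ lies in the next one. For $\eta\in(0,1)$, \eqref{e:osc} therefore gives
$$
v(s,z)\le v(s-\eta^2d_i^2,z)+c_1\eta^\alpha M_{i+1}.
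$$
Fix $\eta$ with $c_1\eta^\alpha\le4^{-N'}/2$. By \eqref{e:poly},
$$
M_i\le c\,4^{N'i}g(y)+\tfrac12\,4^{-N'}M_{i+1}.
$$
Iterating, we obtain $g(x)=M_0\le2c\,g(y)$.
\end{proof}

\section{Boundary Harnack principle: necessity}\label{s:nec}

In this section we assume (a), with \eqref{e:bhp} required only on $B(Q,r/3)$. Let $t=r^2$ be admissible, put $B=B(Q,r)$ and $B^*=B(Q,3r)$, and fix $x\in B(Q,r/6)$. For bounded Borel $\psi\ge0$, the function $g(z)=\E_z\psi(Y_{\tau_B})$ satisfies $hg\in\sH(Q,r)$. By Proposition \ref{p:ext} and Lemma \ref{l:back}, there is $\eta=\eta(C,D)\in(0,1)$ such that the extension $v$ of every such $g$ satisfies
\begin{equation}\label{e:back}
g(x)\le2v(-\eta t,x).
\end{equation}
We shall test this inequality on two functions $\psi$.

By \eqref{e:hk} and \eqref{e:k2}, $\P_z(Z_a\in B^*)\lesssim k(a+t)/k(t)$ for $z\in B$ and $a\ge0$. Hence
\begin{equation}\label{e:hit}
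\P_z(Z_{T_s-s}\in B^*)+\P_z(Z_{T_s}\in B^*)\lesssim\gamma(s)/k(t),\qquad z\in B,\ 0<s\le t.
\end{equation}

\begin{lemma}\label{l:D}
Inequality \eqref{e:D} holds for some $K_1$.
\end{lemma}
\begin{proof}
Take $\psi=\1_{B^*}$. Then $g\le\1_{B^*}$, so \eqref{e:back} and \eqref{e:hit} give $g(x)\lesssim\gamma(\eta t)/k(t)$.

Let $s=\eta t/3$ and $A=B(Q,2r)\setminus B$. The set $A$ contains a ball of radius $r/2$, so $m(A)\asymp1/k(t)$. We claim that
$$
\P_x(\sigma_{B^*}>s,\ Z_a\in A)\gtrsim k(a)/k(t),\qquad a\ge s.
$$
For $a\le t$ this follows from Proposition \ref{p:phi}(iii), which also gives $\P_x(\sigma_{B^*}>s)\gtrsim1$. For $a>t$, use the Markov property at time $s$ and \eqref{e:hk}.

If $\sigma_{B^*}>s$ and $Z_{T_s}\in A$, then $Y$ stays in $B^*$ during $[0,L_s]$, and $\tau_B\le L_s$. Thus $g(x)\gtrsim\gamma(s)/k(t)$. Comparing the two bounds on $g(x)$ gives $\gamma(s)\lesssim\gamma(3s)$.
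\end{proof}

We may now use \eqref{e:N}. Put
$$
\Gamma=\gamma(t)/U(t),\qquad\eps=\gamma(t)/k(t).
$$
By \eqref{e:g4}, $\eps$ is as small as we wish when $\theta(t)$ is small enough. By \eqref{e:g1}, \eqref{e:N} and \eqref{e:U}, $j(s)\lesssim(t/s)^{N+1}\Gamma$ for $s\le t$. Let $z\in B$, $\rho=\rho(z,y)\ge r$ and $0<s<s_0\le\infty$. Then
$$
q(s,z,y)\lesssim k(s)(1+t/s)^\nu e^{-t/(cs)}e^{-\rho^2/(cs_0)}.
$$
Integrating over $(t,\infty)$ and over the intervals $(2^{-i-1}t,2^{-i}t]$, $i\ge0$, we obtain
\begin{equation}\label{e:small}
\int_{(0,s_0)}q(s,z,y)\,\mu(ds)\lesssim e^{-\rho^2/(cs_0)}\,\Gamma.
\end{equation}

\begin{lemma}\label{l:E}
Inequality \eqref{e:E} holds for some $K_1$.
\end{lemma}
\begin{proof}
Let $\beta\ge2$ be a large parameter and $M=12c_1\beta^2$, where $c_1=c_1(D)$ is the constant in \eqref{e:J} below. Constants depending on $\beta$ are written $c_\beta$; all others are independent of $\beta$. We show that if $\beta$ is large, and then $\theta(t)$ is small, we have
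$$
j(nt)\ge e^{-Mn}\Gamma\qquad\text{for all integers }1\le n\le\ell/(3\beta r).
$$
Suppose not, and let $n$ be the least integer for which this fails. By \eqref{e:g2} and Lemma \ref{l:D}, $j(t)\gtrsim\Gamma$ when $\theta(t)$ is small. So $n\ge2$ for large $\beta$.

Choose $y_0\in D$ with $\rho(Q,y_0)=\beta nr$. Put
$$
\psi=\1_{B(y_0,r)},\qquad\Phi(a,z)=\int_{(0,\infty)}\mu(ds)\int_Dq(s+a,z,y)\psi(y)\,m(dy).
$$
Since $\psi$ vanishes on $B(Q,2r)$, the function $\Phi$ is caloric there. In the first two steps $z\in B$ and $y\in B(y_0,r)$, so that $\beta nr/2\le\rho(z,y)\le2\beta nr$.

\smallskip\noindent{\it Step 1: $\Phi$ grows fast in time.}
Let $J=\int q(s,z,y)\mu(ds)$, which is finite by \eqref{e:small}. Let $n'=\lceil n/2\rceil\le2n/3$. By \eqref{e:hk} and the minimality of $n$,
\begin{equation}\label{e:J}
J\gtrsim e^{-c_1\beta^2n}j(n't)\ge e^{-c_1\beta^2n-2Mn/3}\,\Gamma=e^{-3Mn/4}\,\Gamma.
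\end{equation}
For $s\le nt$, \eqref{e:sh2} gives $q(s-\eta t/2,z,y)\lesssim e^{-\beta^2/c}q(s,z,y)$. For $s>nt$ we have $q(s-\eta t/2,z,y)\lesssim k(s)$, and $j(nt)<e^{-Mn}\Gamma\lesssim e^{-M/4}J$. Integrating in $s$ and $y$, we get
\begin{equation}\label{e:fast}
\Phi(-\eta t/2,z)\lesssim e^{-\beta^2/c}\,\Phi(0,z).
\end{equation}

\smallskip\noindent{\it Step 2: the growth is bounded in terms of $\beta$.}
By \eqref{e:small} there is $\kappa\in(0,1)$, independent of $\beta$, such that
$$
\int_{(0,\kappa nt)}q(s,z,y)\,\mu(ds)\lesssim e^{-Mn}\Gamma.
$$
By \eqref{e:J}, this integral is at most $J/2$ for large $\beta$. For $s\ge\kappa nt$, \eqref{e:sh1} gives $q(s,z,y)\le c_\beta q(s-\kappa t,z,y)$. Put $\Phi_0=\Phi(0,x)\in(0,\infty)$. Using \eqref{e:phi} in $B(Q,2r)$, we obtain
\begin{equation}\label{e:slow}
\Phi(0,z)\le c_\beta\Phi(-\kappa t,z)\le c_\beta\Phi_0,\qquad z\in B.
\end{equation}
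By Lemma \ref{l:back}, there is $\eta_\beta\in(0,1)$ such that $\Phi(-s,x)\ge\Phi_0/2$ for $0\le s\le\eta_\beta t$.

\smallskip\noindent{\it Step 3: the harmonic function.}
Let $g(z)=\E_z\psi(Y_{\tau_B})$, so that $g=\psi+g\1_B$, and let $v$ be its extension. For small $\eps$, \eqref{e:hit} gives $\P_z(Y_{L_t}\in B)\le1/2$ for $z\in B$. Restarting repeatedly at $L_t$, we get $\E_z\tau_B\le2\E L_t=2U(t)$. The L\'evy system formula and \eqref{e:slow} now give
\begin{equation}\label{e:gB}
g(z)=\E_z\int_0^{\tau_B}\Phi(0,Y_a)\,da\le c_\beta U(t)\Phi_0,\qquad z\in B.
\end{equation}
For $0<s\le t$, \eqref{e:ext} and \eqref{e:comp} show that
\begin{equation}\label{e:split}
v(-s,x)=\int_{[0,s)}\Phi(a-s,x)\,U(da)+\E_x\big[(g\1_B)(Z_{T_s-s})\big].
\end{equation}
Also, by \eqref{e:U} and \eqref{e:N},
\begin{equation}\label{e:flat}
U([s,t))\le U(t)\gamma(s)/k(t)\lesssim(t/s)^N\eps\,U(t).
\end{equation}

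First take $s=\eta_\beta t$. By \eqref{e:phi}, Step 2, \eqref{e:split} and \eqref{e:flat},
$$
g(x)\ge c^{-1}v(-\eta_\beta t,x)\ge c_2(1-c_\beta\eps)U(t)\Phi_0 .
$$
Next take $s=\eta t$ in \eqref{e:split}. By \eqref{e:phi} and \eqref{e:fast}, the integrand is at most $ce^{-\beta^2/c}\Phi_0$ for $a<\eta t/2$, and at most $c\Phi_0$ for the remaining $a$. The latter form a set of $U$-measure at most $c\eps U(t)$, by \eqref{e:flat}. The last term of \eqref{e:split} is at most $c_\beta\eps U(t)\Phi_0$, by \eqref{e:gB}, \eqref{e:hit} and \eqref{e:N}. Thus
$$
v(-\eta t,x)\le\big(ce^{-\beta^2/c}+c_\beta\eps\big)U(t)\Phi_0.
$$
Inserting both bounds in \eqref{e:back} gives $c_2\le2ce^{-\beta^2/c}+c_\beta\eps$. This is false if we choose first $\beta$ large and then $\theta(t)$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}, (a)$\Rightarrow$(b)]
Combine Lemmas \ref{l:D} and \ref{l:E} with Proposition \ref{p:eq}. Here we used \eqref{e:bhp} only on $B(Q,r/3)$, while Section \ref{s:suf} proved it on $B(Q,2r/3)$. This gives the last assertion of the theorem.
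\end{proof}

\section{$C^{1,1}$ domains and examples}\label{s:app}

\begin{proof}[\bf Proof of Corollary \ref{c:suff}]
Case (1) follows from Theorem \ref{t:all}. Assume {\bf(A3)}, and fix $A\ge1$ with $e^2\sigma_0A^{-\delta}\le1/2$. For small $t$ and $\lambda=1/(At)$,
$$
b+\int_{(0,2t]}s\,\mu(ds)\le e^2\phi'(1/t)\le\tfrac12\phi'(\lambda).
$$
Hence, by \eqref{e:k1},
$$
\phi'(1/t)\le\phi'(\lambda)\le2\int_{(2t,\infty)}se^{-\lambda s}\mu(ds)\lesssim t\,j(2t)/k(t).
$$
Thus $j(2t)\gtrsim\theta(t)k(t)\phi(1/t)$, which gives {\bf(H1)}. The two displays also give $k(t)\mu((t,2t])\lesssim j(2t)$. So $j(t)\lesssim j(2t)$ for all $t$ below some $t_1>0$, and {\bf(H2)} holds when $nt\le t_1$.

If $D$ is bounded, then $nt\le\ell\sqrt t\le t_1$ for small $t$, and (2) follows. In case (3), if $nt>t_1$ and $t\le1$, then
$$
j(nt)\ge k(n+1)\mu((n,n+1])\gtrsim e^{-cn}k(1),\qquad j(t)\le k(t)\mu((t,\infty))\lesssim n^{\nu+1}k(1).
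$$
So {\bf(H2)} holds again. Finally, under {\bf(A1)}--{\bf(A3)} the density of $\mu$ is strictly positive by \cite[(2.4)]{KSV}, and {\bf(A2)} gives the exponential lower bound.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:smooth}]
Let $p=d/2+1$. By the classical BHP in $C^{1,1}$ domains, we can normalize $h$ so that $h\asymp\delta_D$ on $B(Q,R\vee1)$. Then $k_Q(s)\asymp s^{-p}$ for $s\le1$.

Let $k_1,k_2$ be these two functions, in either order, and let $j_1,j_2$ be the corresponding integrals. Assume (b) for $k_1$. We have $j_1\asymp j_2$ on $(0,1]$. So (b) holds for $k_2$ if $D$ is bounded or if $\mu((1,\infty))=0$. In the remaining case we must check {\bf(H2)} for $nt>1\ge t$. By \eqref{e:k1} there is $A\ge1$ with $k_2\gtrsim k_1^A$ on $[1,\infty)$. Jensen's inequality gives
$$
j_2(nt)\gtrsim j_1(nt)^A\ge K^{-An}j_1(1)^A\gtrsim K^{-An},
$$
while $j_2(t)\lesssim t^{-p-1}\le n^{p+1}$. This proves the first assertion.

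From now on take $k(s)=s^{-p}$. Lemma \ref{l:gam} and Proposition \ref{p:eq} remain valid, since they use only the monotonicity of $k$, \eqref{e:k1} and the first bound in \eqref{e:k2}. Let $\phi$ be complete. Then $\mu$ has a completely monotone density and $u$ is decreasing \cite{SSV}. In particular $j(t)=\int_0^\infty(t+s)^{-p}\mu(t+s)\,ds$ is log-convex.

If \eqref{e:D} holds and $\theta(t)$ is small, then \eqref{e:g2} with $n=2$ and \eqref{e:g1} give
$$
U(t)j(2t)\gtrsim\gamma(t)\gtrsim U(t)j(t).
$$
By log-convexity $j(nt)\ge c^{-n}j(t)$, and \eqref{e:E} follows. So (b) is equivalent to \eqref{e:D} alone.

Let $G(t)=\int_t^\infty s^{-p}u(s)\,ds$. Since $p>1$, \eqref{e:U} gives $\int k(s+a)U(da)\asymp k(s)U(s)$. By the strong Markov property at $L_t$,
$$
G(t)\asymp\E[k(T_t)U(T_t)]\ge U(t)\gamma(t).
$$
For the reverse bound let $s_0=\inf\{s:\P(T_t\le s)\ge1/2\}\in[t,\infty]$. By \eqref{e:U}, $U(s)\le2U(t)$ for $s\le s_0$, and $k(s)U(s)\lesssim k(s_0)U(s_0)\le4\gamma(t)U(t)$ for $s>s_0$. Hence $G\asymp U\gamma$, and \eqref{e:D} says that $G$ is doubling near zero. Since
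$$
t^{1-p}u(2t)\lesssim G(t)\lesssim t^{1-p}u(t),
$$
this holds if and only if $u$ is doubling near zero.
\end{proof}

\begin{remark}\label{r:eucl}
The BHP of \cite{KSV} is stated with Euclidean balls. In the domains considered there, $|x-y|\le\rho(x,y)\lesssim|x-y|$, and $\rho(x,y)\le\frac54|x-y|$ when $|x-y|$ is at most some $r_0>0$. For $r\le r_0$, the Euclidean statement therefore follows from Lemma \ref{l:reg} and (a) with the ratio $2/3$.

Let $r_0<r\le R$, and let $x,y\in D$ lie within Euclidean distance $r/2$ of $Q$. Then $f\in\sH(x,r_0/3)\cap\sH(y,r_0/3)$. Under {\bf(A2)} we can fix $t\le r_0^2$ with $\mu((t,\infty))>0$. By \eqref{e:phi}, \eqref{e:ext}, \eqref{e:hk} and \eqref{e:all},
$$
g(y)\gtrsim v(-t,y)\gtrsim\inf_{B(x,r_0/6)}g\gtrsim g(x).
$$
So the inequality of \cite[Theorem 1.2]{KSV} holds under {\bf(A1)}--{\bf(A3)} alone, for all three kinds of domains and all $d\ge2$. Our constant depends on $D$, $R$ and $\phi$; we have not expressed its dependence on $D$ through the $C^{1,1}$ characteristics.
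\end{remark}

\begin{example}\label{x:sharp}
Let $D=\{x_d>0\}$, so that $h(x)=x_d$, and let $\phi(\lambda)=\beta^2+\lambda$. Then $\theta(r^2)=(1+\beta^2r^2)^{-1}$, and $f(x)=\sinh(\beta x_d)$ belongs to $\sH(0,r)$. On $B(0,r/2)$ the supremum of $f/h$ is $\sinh(\beta r/2)/(\beta r/2)$ times its infimum. Letting $\beta\to\infty$ shows that the exponent in \eqref{e:all} cannot be replaced by $o(\theta(r^2)^{-1/2})$.
\end{example}

\begin{example}
Assumptions {\bf(A1)}--{\bf(A2)} do not suffice, even in a ball. Let $s_n=n!$ and $\phi(\lambda)=\sum_{n\ge1}\lambda/(\lambda+s_n)$. This complete Bernstein function has L\'evy density $\sum_ns_ne^{-s_nt}$ and satisfies {\bf(A1)}--{\bf(A2)}. Since $\lambda\phi'(\lambda)\le4$ and $\phi$ is unbounded, $\theta(t)\to0$ as $t\to0$. So (b) would force $j$ to be doubling near zero. But with $k(s)=s^{-p}$ and fixed $A\ge1$,
$$
j(1/s_n)\gtrsim s_n^p,\qquad j(A/s_n)\le s_n^p\big(e^{-A}+o(1)\big)\quad\text{as }n\to\infty.
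$$
For large $A$ this contradicts doubling. Hence the scale invariant BHP fails at every boundary point of every domain in Corollary \ref{c:smooth}.
\end{example}

\begin{example}
The dependence of {\bf(H2)} on $\ell$ is real. Let $\mu(dt)=t^{-1}\1_{(0,1)}(t)\,dt$, with no drift or killing. Then $\phi'(\lambda)=(1-e^{-\lambda})/\lambda$, so {\bf(A3)} holds, and the scale invariant BHP is valid in every bounded inner uniform domain. On the other hand $\theta(t)\to0$ as $t\to0$, and $j(1)=0$. So (a) fails in every unbounded inner uniform domain, however small $R$ is.
\end{example}

\end{document}
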